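\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\whp}{\emph{whp}}

\title{Incremental Delaunay Triangulation in Logarithmic Depth and Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blelloch, Gu, Shun and Sun showed that the randomized incremental algorithm for the Delaunay triangulation of $n$ points in $\R^d$ runs on the CRCW PRAM in $O(d\log n\log^* n)$ depth and optimal $O(n\log n+n^{\lceil d/2\rceil})$ expected work. We improve this theorem in two ways.

First, we pipeline the algorithm. It creates the same simplices and makes the same in-circle tests, but its depth drops to $O(d\log n)$, which matches its dependence depth on every input. The bound holds even in the asynchronous binary-forking model, where it is optimal for fixed $d$ and where the best work-optimal bound known to us, for any algorithm, was $O(\log^2 n)$.

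Second, for every fixed $d\ge3$, inserting the points in batches gives $O(\log\log n)$ depth and $O(n^{\lceil d/2\rceil})$ work on the CRCW PRAM, both with high probability. The best earlier work-optimal algorithms have depth $O(\log n)$.

We also show that inserting whole points one by one is not shallow: in the plane its dependence depth can be $2^{\Omega(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}

The usual way to build a Delaunay triangulation is to add the points in random order~\cite{CS89,GKS92,BT93}. In fixed dimension $d$ this takes $O(n\log n+n^{\lceil d/2\rceil})$ expected work, which is optimal in the worst case. Blelloch, Gu, Shun and Sun~\cite{BGSS} (BGSS) discovered that the method is also highly parallel. They proved that the dependences among the simplices it creates have depth $O(d\log n)$. Executing one level of dependences per round, they obtained depth $O(d\log n\log^*n)$ on the CRCW PRAM.

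The extra factor is the price of a round, in which long lists of uninserted points are filtered and compacted. The price is higher in the binary-forking model~\cite{BFGS20}, which describes asynchronous multicore programs. There a round costs $\Theta(\log n)$, and the same authors' later work on convex hulls~\cite{BGSS20} gives span $O(\log^2 n)$.

Algorithms that are not incremental reach optimal work and $O(\log n)$ depth on the PRAM. This is due to Reif and Sen~\cite{RS92} for $d=2$, and to Amato, Goodrich and Ramos~\cite{AGR94} for all fixed $d$. Simulating them with binary forking again gives $O(\log^2n)$. Better spans are known for planar convex hulls~\cite{BCTZ23}, but we know of none for Delaunay triangulations. Nor do we know of a work-optimal CRCW algorithm of depth $o(\log n)$ in any dimension.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Algorithm & Model & Depth (\whp) & Optimal work\\
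\midrule
Divide and conquer~\cite{RS92,AGR94} & CREW / EREW & $O(\log n)$ & \whp\\
Incremental~\cite{BGSS} & CRCW & $O(d\log n\log^*n)$ & expected\\
Incremental~\cite{BGSS20} & binary forking & $O(\log^2n)$ & expected\\
\midrule
Pipelined (Theorem~\ref{thm:pipe}) & binary forking, CRCW & $O(d\log n)$ & expected\\
Batched, $d\ge3$ (Theorem~\ref{thm:batch}) & CRCW & $O(\log\log n)$ & \whp\\
\bottomrule
\end{tabular}
\caption{Delaunay triangulation with $O(n\log n+n^{\lceil d/2\rceil})$ work. Where $d$ appears in a depth bound, an operation on a single simplex counts as one step.}
\label{tab}
\end{table}

Our results are as follows (see also Table~\ref{tab}).
\begin{enumerate}
\item We bound the amount of data that can lie along a chain of dependences, in addition to the length of the chain (Section~\ref{sec:chains}).

\item We give a pipelined version of the incremental algorithm, in which a simplex takes part in later steps while most of its list is still being computed. It has optimal expected work and optimal $O(\log n)$ span in the binary-forking model. In particular it removes the $\log^*n$ factor from the BGSS theorem (Section~\ref{sec:pipe}).

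\item For $d\ge3$ we give a batched algorithm of depth $O(\log\log n)$ on the CRCW PRAM. Its work is optimal with high probability (Section~\ref{sec:batch}).

\item We show that no schedule of the original simplices beats $d\log n$, and that $d\ge3$ is necessary in the previous item for algorithms using the standard predicates. We also settle a question raised by BGSS, who noted the difficulty of proving logarithmic dependence depth when each point is one step. No polylogarithmic bound holds (Section~\ref{sec:lower}).
\end{enumerate}
We do not know whether $O(\log\log n)$ is optimal for $d\ge3$.

\subsubsection*{Preliminaries}

The dimension $d\ge2$ is fixed unless we say otherwise, and $m=\lceil d/2\rceil$. A bound holds \emph{with high probability} (\whp) if for each fixed $k$ it holds with probability $1-O(n^{-k})$, with constants depending on $k$. Our CRCW PRAM resolves concurrent writes arbitrarily. As in BGSS, depth includes processor allocation, so work $W$ and depth $D$ mean time $O(W/P+D)$ on $P$ processors.

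In the binary-forking model, asynchronous threads share a memory with reads, writes and test-and-set, and a thread can fork one child per step. The \emph{span} is the length of the longest chain of instructions. We use three known results about this model.
\begin{itemize}
\item Prefix sums, filtering, minimum and merging on $N$ items take $O(N)$ work and $O(\log N)$ span~\cite{BGS10}.
\item Sorting takes $O(N\log N)$ expected work, and $O(k\log N)$ span with probability $1-N^{-k}$~\cite{BFGS20}.
\item A computation of work $W$ and span $D$ runs on a $P$-processor CRCW PRAM in $O(W/P+D)$ time \whp{} (see~\cite[Section~2]{BFGS20}).
\end{itemize}
In both models, arithmetic on coordinates has unit cost and fresh memory contains zeros. A table indexed by $O(d)$ point numbers can therefore be addressed directly. We do not try to optimize space.

\section{Chains of Dependences}\label{sec:chains}

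We keep the terminology of BGSS. A \emph{triangle} is a $d$-simplex and a \emph{face} is a $(d-1)$-simplex. The input $V$ consists of $n$ points inside a sufficiently large bounding triangle $t_b$ with corner set $B$, and $V\cup B$ is in general position. For $R\subseteq V$, let $\DT(R)$ be the Delaunay triangulation of $R\cup B$. By the upper bound theorem it has $O(1+|R|^m)$ triangles. A point \emph{encroaches} on a triangle $t$ if it lies strictly inside its circumsphere, and $E(t)$ is the set of such points in $V$. Each face of $t_b$ gets a dummy outer triangle, with no further corner and with $E=\varnothing$.

\begin{fact}[\cite{BT93}; see also \cite{BGSS}]\label{fact}
Inserting a point $v$ removes the triangles on which it encroaches. For each face $f$ between triangles $t$ and $t_o$ with $v\in E(t)\setminus E(t_o)$, it creates the triangle $t'=f\cup\{v\}$, and
\[E(t)\cap E(t_o)\subseteq E(t')\subseteq E(t)\cup E(t_o).\]
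In random order, the sum of $|E(t)|+|E(t_o)|$ over all created triangles has expectation $O(n\log n+n^m)$.
\end{fact}

We call $c=(f,t,t_o,v)$ a \emph{replacement}, and put $K(c)=(E(t)\cup E(t_o))\setminus\{v\}$. A \emph{chain} is a sequence $c_1,\dots,c_L$ of replacements in which the triangle created by $c_j$ is one of the two triangles $t,t_o$ of $c_{j+1}$.

We generate the order by giving each point $p$ an independent uniform \emph{key} $x_p\in(0,1)$ and inserting by increasing key. Let $V_z=\{p:x_p<z\}$. A simplex $t$ with $q$ corners in $V$, and with no point of $B$ inside its circumsphere, satisfies
\begin{equation}\label{eq:alive}
\Pr[t\in\DT(V_z)]=z^q(1-z)^{|E(t)|}.
\end{equation}
There are at most $Q=(n+1)^{d+1}$ simplices with corners in $V\cup B$. In a chain we write $v_j$ for the point inserted by $c_j$ and call $b_j=x_{v_j}$ the \emph{time} of $c_j$. Times increase strictly along a chain.

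\subsection{Counting Chains}

A \emph{profile} is a nondecreasing sequence $\omega=(w_1,\dots,w_L)$ of numbers from $\{1,\frac12,\frac14,\dots\}$. A chain has profile $\omega$ if $b_j\in(w_j/2,w_j]$ for all $j$. Let $\omega!$ be the product of the factorials of the multiplicities of the values in $\omega$. The next lemma refines the backwards analysis of BGSS.

\begin{lemma}\label{lem:count}
The expected number of chains with profile $\omega$ is at most $Q\,(2d+2)^L/\omega!$.
\end{lemma}

\begin{proof}
Fix a simplex $s$ and $z\le1$, and condition on $V_z=R$, where $R$ contains the input corners of $s$. Consider the chains of length $L$ whose last replacement creates $s$. We claim that their expected number has density at most $\prod_j (2d+2)/b_j$ with respect to the times $(b_1,\dots,b_L)$.

The keys in $R$ are independent and uniform in $(0,z)$. If $s$ has no input corner, it is never created. If it has $q\ge1$, the largest of their keys has density $qb^{q-1}/z^q\le(d+1)/b$. Condition further on this key $b=b_L$, on the corner that has it, and on the set $V_b$. This determines whether $s$ is created, and if so, the two triangles of the replacement. Their input corners lie in $V_b$, whose keys are independent and uniform in $(0,b)$. The claim follows by induction on $L$, applied to each of the two triangles.

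Now take $z=1$ and sum over $s$. The integral of $\prod_j 1/b_j$ over the increasing sequences with profile $\omega$ is $(\ln2)^L/\omega!$.
\end{proof}

\subsection{The Load Along a Chain}

Section~\ref{sec:pipe} cuts each set $E(t)$ into small pieces that move independently. Here we define the pieces and bound their sizes.

Let $h=\lceil\log_2n\rceil$. The \emph{scale} $w(x)$ of $x\in(0,1]$ is the least power of two that is at least $\max(x,2^{-h})$. Each point $p$ independently gets a \emph{label} $y_p$, uniform among the numbers in $(0,1]$ with the same scale as $x_p$. On its own, $y_p$ is uniform in $(0,1]$. For a scale $w$, the \emph{buckets of width $w$} are the intervals $((i-1)w,iw]$ for $1\le i\le1/w$, and $i$ is the \emph{number} of the bucket.

\begin{definition}
A \emph{route} for scales $w_1\le\dots\le w_L$ consists of buckets $I_j$ of width $w_j$ and a set of indices called \emph{jumps}. The index $1$ is a jump. For $j>1$ we require $I_{j-1}\subseteq(0,w_j]$ if $j$ is a jump, and $I_{j-1}\subseteq I_j$ otherwise.

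A route for a chain is a route for the scales $w(b_j)$. Its \emph{loads} are $N_j=|\{p\in K(c_j):y_p\in I_j\}|$.
\end{definition}

\begin{lemma}\label{lem:route}
In any route, the product of the bucket numbers at the jumps is at most $2^h$. There are at most $2^{L+h}$ routes for given scales.
\end{lemma}

\begin{proof}
If $j<j'$ are consecutive jumps, then $I_j\subseteq I_{j'-1}\subseteq(0,w_{j'}]$, so the number of $I_j$ is at most $w_{j'}/w_j$. At the last jump $j$ it is at most $1/w_j$. These bounds multiply to $1/w_1\le2^h$. A route is determined by its set of jumps and the buckets there.
\end{proof}

A single load can be nearly logarithmic, and the loads along a route are strongly correlated, since one point can contribute to many of them. We handle this by comparing a chain with the same chain occurring at half the times. This extends to whole chains the comparison of two sampling rates that Clarkson and Shor~\cite{CS89} and Chazelle and Friedman~\cite{CF90} use for one simplex. Let $\theta=18/17$.

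\begin{lemma}\label{lem:half}
Fix a profile $\omega$ with $w_1>2^{-h}$, a route for it, and a set $J$ of indices whose scales $w_j$ are distinct. Then
\[
\Ex\sum_{\text{chains with profile }\omega}\theta^{\sum_{j\in J}N_j}\;\le\;3^{2L+d+1}\,Q\,(2d+2)^L/\omega!.
\]
\end{lemma}

\begin{proof}
Fix a sequence $c_1,\dots,c_L$ that is a chain for at least one insertion order. Let $X$ be the set of input corners of its triangles other than $v_1,\dots,v_L$. The two triangles of $c_1$ have at most $d+2$ corners, and each later replacement adds at most one point to $X$. Hence $|X|\le L+d+1$. Call the points outside $X\cup\{v_1,\dots,v_L\}$ \emph{free}.

The replacement $c_j$ occurs exactly when the input corners of its two triangles have keys below $b_j$ and the points of $K(c_j)$ have keys above $b_j$. Fix times $b=(b_1<\dots<b_L)$. The conditions on the points $v_j$ involve only their relative order, so they are satisfied. For any $p$ let
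\[\alpha_p=\max\{b_j:p\in K(c_j)\},\]
with $\max\varnothing=0$. For $p\in X$ let $\beta_p$ be the least $b_j$ such that $p$ is a corner of a triangle of $c_j$. The remaining conditions are $\alpha_p<x_p<\beta_p$ for $p\in X$, and $x_p>\alpha_p$ for free $p$. So the chain occurs at times $b$ with density
\[\rho(b)=\prod_{p\in X}(\beta_p-\alpha_p)\prod_{p\text{ free}}(1-\alpha_p).\]

Let $b$ have profile $\omega$. We have $\sum_{j\in J}N_j=\sum_pZ_p(y_p)$, where $Z_p(y)$ counts the $j\in J$ with $p\in K(c_j)$ and $y\in I_j$. If $\alpha_p=0$ then $Z_p=0$. Otherwise put $w=w(\alpha_p)<2\alpha_p$. The buckets counted by $Z_p$ have distinct widths, all at most $w$. Thus $Z_p(y)\ge r$ forces $y$ into one of width at most $2^{1-r}w$, and those have total length at most $2^{2-r}w$. Therefore
\[
\int_0^1(\theta^{Z_p(y)}-1)\,dy\le\sum_{r\ge1}\theta^{r-1}(\theta-1)2^{2-r}w=\frac{4(\theta-1)}{2-\theta}\,w=\frac w4 .
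\]
For a free point this gives
\[\Ex\bigl[\mathbf 1\{x_p>\alpha_p\}\,\theta^{Z_p(y_p)}\bigr]\le1-\alpha_p+w/4\le1-\alpha_p/2.\]
For any other point, condition on its key, which exceeds $\alpha_p$. Its label is then uniform on an interval of length at least $w/2$, so $\Ex[\theta^{Z_p(y_p)}\mid x_p]\le3/2$.

The points are independent, so the contribution of our sequence to the expectation is at most
\[
\Bigl(\frac32\Bigr)^{L+|X|}\int\prod_{p\in X}(\beta_p-\alpha_p)\prod_{p\text{ free}}\Bigl(1-\frac{\alpha_p}2\Bigr)\,db
=\Bigl(\frac32\Bigr)^{L+|X|}2^{|X|}\int\rho(b/2)\,db,
\]
where $b$ ranges over the times with profile $\omega$. Substituting $b=2b'$ turns this into $3^{L+|X|}$ times the probability that the chain occurs with profile $\omega/2$. Sum over all sequences and apply Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}\label{thm:load}
For any $d\ge2$ and $k\ge1$, with probability at least $1-4n^{-k}$, every chain and every route for it satisfy
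\[L=O((d+k)\log n)\qquad\text{and}\qquad\sum_{j=1}^L\log(1+N_j)=O((d+k)\log n+L\log d).\]
The implied constants are absolute.
\end{theorem}

\begin{proof}
Split each chain into an \emph{early} part, with times at most $2^{-h}$, and a \emph{late} part. A route restricts to a route for the late part once its first index is declared a jump.

Let $\kappa$ be the number of keys that are at most $2^{-h}$, and let $\mu$ be the largest number of labels in a bucket of width $2^{-h}$. Then $\Pr[\kappa\ge q]\le1/q!$ and $\Pr[\mu\ge q]\le2^h/q!$. So with probability $1-2n^{-k}$ we have $\kappa!\le n^k$ and $\mu=O(k\log n)$. An early part then has length at most $\kappa=O(k\log n)$, and its sum of $\ln(1+N_j)$ is at most $\kappa\ln(1+\mu)\le\ln\kappa!+1+\mu=O(k\log n)$.

A late chain has $h$ scales available. By Lemma~\ref{lem:count} and the multinomial theorem, the expected number of late chains of length $L$ is at most $Q((2d+2)h)^L/L!$. This is below $n^{-k}$ for some $L=O((d+k)\log n)$, which proves the bound on the length.

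For the loads we use $u^\nu\le\nu!\,18^\nu\theta^u$ for $u\ge0$, which holds because $\ln\theta\ge1/18$. Apply it to each scale of the profile, with $\nu$ its multiplicity and $u$ one more than the largest load at that scale. We get
\[\prod_j(1+N_j)\le\omega!\;20^L\sum_J\theta^{\sum_{j\in J}N_j},\]
where $J$ ranges over the at most $2^L$ sets that contain one index of each scale. The factor $\omega!$ cancels against Lemma~\ref{lem:half}. There are at most $2^{L+h}$ profiles, each with at most $2^{L+h}$ routes, and hence
\[
\Ex\sum_{\substack{\text{late chains}\\\text{of length }L}}\ \sum_{\text{routes}}\ \prod_j(1+N_j)\le4^h\,3^{d+1}Q\,\bigl(2880(d+1)\bigr)^L .
\]
By Markov's inequality, the sum exceeds $2^Ln^k$ times this bound with probability at most $2^{-L}n^{-k}$. Take a union bound over $L\ge1$, and then take logarithms.
\end{proof}

\section{Pipelined Delaunay Triangulation}\label{sec:pipe}

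The asynchronous algorithm of~\cite{BGSS20} works face by face. It finds the earliest point that encroaches on either side of a face, makes the replacement, and moves on to the faces of the new triangle. It moves on only after the whole of $E(t')$ is known, which costs $\Theta(\log n)$ span when the sets are large.

\textbf{Our result.} We keep this control structure but move on at once, in the spirit of pipelining with futures~\cite{BR99}. The next replacement is decided by the front of the lists, and the rest can follow later.

A \emph{stream of width $w$} for a triangle $t$ is an array with one write-once cell for each bucket of width $w$. The cell for $I$ eventually points to an array of the points of $E(t)$ with label in $I$, and to the earliest of them. The array is sorted by the first $h$ bits of the labels, with ties broken by point number.

Each cell will have one writer and at most two readers. Waiting for it costs $O(1)$, using one flag per reader, just as for a join~\cite{BFGS20}. The reader stores its continuation, the writer stores the value, and both apply test-and-set to the flag. Whichever comes second starts the continuation.

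\begin{algorithm}[t]
\caption{\textsc{PipelinedDT}}\label{alg:pipe}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\SetKwBlock{Par}{in parallel}{end}
\KwIn{The points $V$ in random order, with their labels.}
\KwOut{$\DT(V)$.}
For each face of $t_b$ in parallel, build streams of width $2^{-h}$ for its two sides and call \textsc{Visit}\;
\Fn{\textsc{Visit}$(f,t,S,t_o,S_o)$}{
  $v\gets\textsc{First}(S,S_o)$, the earliest point of $E(t)\cup E(t_o)$\;
  \lIf{there is none}{record $t$ and $t_o$ as neighbors in the output and \Return}
  \lIf{$v\in E(t)\cap E(t_o)$}{\Return}
  Name the two sides so that $v\in E(t)$, and let $t'\gets f\cup\{v\}$ and $w\gets w(y_v)$\;
  Allocate streams of width $w$: $S'_o$ for $t_o$, and $S'_g$ for $t'$ for each face $g$ of $t'$\;
  \Par{
    \textsc{Fill}$(I)$ for each bucket $I$ of width $w$\;
    \textsc{Visit}$(f,t',S'_f,t_o,S'_o)$\;
    \textsc{Meet}$(g,t',S'_g)$ for each face $g\ne f$ of $t'$\;
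  }
}
\end{algorithm}

Algorithm~\ref{alg:pipe} gives the pseudocode. It needs only the insertion order and $h$ bits of each label. Given a random order, labels with the right distribution are obtained by drawing $n$ uniform labels, stably sorting them by scale, and handing them out in insertion order. The initial streams are built by one more sort and binary searches. We now describe the subroutines, writing $\bar w$ for the common width of $S$ and $S_o$.

\textsc{First} groups the cells into \emph{blocks}. Block $0$ is $(0,\bar w]$, and block $a\ge1$ is $(2^{a-1}\bar w,2^a\bar w]$. A forked thread goes through $a=0,1,\dots$ and forks, for each block, a balanced reduction that finds the earliest point of each stream in that block. Meanwhile the calling thread reads the results in order and stops at the first nonempty block. Keys and labels have equal scales, so this block contains $v$, and the result also tells which streams contain $v$. Thus \textsc{First} waits only for cells inside $(0,w]$, and any path through it to its answer has length $O(1+\log(w/\bar w))$.

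\textsc{Fill}$(I)$ reads the cells of $S$ inside $I$ in parallel and concatenates them, and does the same for $S_o$. It writes the second array to $S'_o$. It then merges the two arrays and drops $v$. It keeps the points that occur in both, along with those others that pass the in-circle test for $t'$, and writes the result to every $S'_g$. The calls to \textsc{Fill} are forked block by block as above, so the bucket with number $i$ starts after $O(1+\log i)$ steps.

\textsc{Meet}$(g,t',S'_g)$ stores its arguments in a table entry for $g$, in the slot for the side of $g$ on which $t'$ lies. It then applies test-and-set to a flag in the entry. The second thread to arrive calls \textsc{Visit} on $g$ with the two stored triangles and streams.

A visit joins all the threads it has forked before it returns.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:pipe} makes exactly the replacements of the sequential algorithm, each once, and outputs $\DT(V)$. Its expected work is $O(n\log n+n^m)$.
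\end{lemma}

\begin{proof}
We show by induction on the insertion steps that there is exactly one visit for each pair of triangles that becomes adjacent in the sequential algorithm. We also show that this visit receives correct streams, whose width is the scale of the step at which the pair became adjacent.

The initial pairs are handled by the first line. A pair stays adjacent until the earliest point of $E(t)\cup E(t_o)$ is inserted, and by Fact~\ref{fact} the visit does what the sequential algorithm then does at $f$. Suppose a pair becomes adjacent across $g$ when $v$ is inserted. If $v\notin g$, just one of its triangles is new, and the pair is visited by the recursive call in the replacement on $g$. If $v\in g$, both are new, and their two replacements meet at $g$. No other visits are made. Every cell is written by a replacement of an earlier step, or initially, so no thread waits forever. The pairs on which no point encroaches are those of $\DT(V)$.

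A visit costs $O(1/\bar w)$, plus $O(|E(t)|+|E(t_o)|)$ if it makes a replacement. Fact~\ref{fact} covers the second term. Each stream goes to one visit, so we charge the first term to the allocation of the stream. The initial streams are charged $O(n)$, and a replacement at time $z$ is charged $O(\min(n,1/z))$.

A triangle with $q\ge1$ input corners is created at time $z$ with density $qz^{q-1}(1-z)^{|E(t)|}$, which is $q/z$ times~\eqref{eq:alive}. So triangles are created at expected rate $O(\Ex|V_z|^m/z)=O(n+n^mz^{m-1})$. The total charge is of order
\[\int_0^1(n+n^mz^{m-1})\min(n,1/z)\,dz=O(n\log n+n^m).\qedhere\]
\end{proof}

\subsection*{The Span}

To display the role of $d$, let $\tau\ge\log_2(d+1)$ bound the span of an operation on one triangle, such as an in-circle test, listing its faces, or addressing a face. For fixed $d$ we have $\tau=O(1)$. The BGSS bound counts each such operation as one step.

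\begin{theorem}\label{thm:pipe}
In the binary-forking model, \textsc{PipelinedDT} has span $O(\tau(d+k)\log n)$ with probability $1-O(n^{-k})$, with absolute constants. For fixed $d$ it computes the Delaunay triangulation in $O(n\log n+n^{\lceil d/2\rceil})$ expected work and $O(\log n)$ span \whp. The same work and depth bounds hold on the CRCW PRAM.
\end{theorem}

\begin{proof}
The span is at most a constant times the longest path in the graph of instructions, with edges for program order, forks and joins, from the write of a cell to its reads, and from both arrivals in \textsc{Meet} to the resulting visit. The joins that end the visits only retrace the tree of forks. They change the longest path by a constant factor, and we ignore them.

A path runs through the initialization and then through a sequence of visits. The initialization and the last visit contribute $O(\tau+k\log n)$ with probability $1-O(n^{-k})$. The other visits make replacements $c_1,\dots,c_L$. These form a chain, because a replacement passes control or data only to visits involving the triangle it creates. The streams written by $c_j$ have width $w_j=w(b_j)$, and those it reads have width $w_{j-1}$, where $w_0=2^{-h}$.

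If the path leaves $c_j$ through a call \textsc{Fill}$(I)$, put $I_j=I$. Otherwise put $I_j=(0,w_j]$. Declare $j$ a jump if $j=1$ or the path goes through \textsc{First} in $c_j$. We check that this is a route.
\begin{itemize}
\item If $j$ is not a jump, the path enters \textsc{Fill}$(I_j)$ through a cell written by \textsc{Fill}$(I_{j-1})$. Hence $I_{j-1}\subseteq I_j$.
\item If $j>1$ is a jump, the path enters $c_j$ either at the start of the visit, in which case $I_{j-1}=(0,w_{j-1}]$, or through a cell for which \textsc{First} waits. In both cases $I_{j-1}\subseteq(0,w_j]$.
\end{itemize}
The call \textsc{Fill}$(I_j)$ reads $2w_j/w_{j-1}$ cells, which hold at most $2N_j+1$ entries. So the part of the path inside $c_j$ has length
\[O\bigl(\tau+\log(w_j/w_{j-1})+\log(1+N_j)\bigr),\]
plus, at a jump, a term logarithmic in the number of $I_j$. The terms for the jumps sum to $O(h)$ by Lemma~\ref{lem:route}. The terms $\log(w_j/w_{j-1})$ telescope to $O(h)$. Theorem~\ref{thm:load} bounds the rest by $O(\tau(d+k)\log n)$, for all paths at once.

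The work bound is Lemma~\ref{lem:correct}, and the PRAM bound follows from the simulation quoted in the preliminaries.
\end{proof}

The same proof applies to convex hulls in $\R^{d+1}$, with facets as triangles and ridges as faces. One starts from the simplex on any $d+2$ input points, visits all its ridges, and lets $E(t)$ be the set of points that see $t$. The only geometry we used is Fact~\ref{fact}, the upper bound theorem, and the rule that a triangle is present exactly when its corners are inserted and no point of $E(t)$ is. All three hold for hulls~\cite{CS89,BGSS20}.

\section{Batched Delaunay Triangulation ($d\ge3$)}\label{sec:batch}

To go below $\log n$ we must skip most of the intermediate triangles. We therefore pass directly from one prefix of the order to a much longer one. When $d\ge3$ we have $m\ge2$, and the lists of a prefix of $n/r$ points have total size about $n^m/r^{m-1}$. This leaves a spare factor of $r$ in the work, which we spend on brute force.

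Refining a random sample in $O(\log\log n)$ stages and taking the best of several samples are both familiar from~\cite{RS92,AGR94}. Our aim is to run almost all of the stages in constant depth without losing work.

We use two PRAM primitives. The first is due to Goldberg and Zwick~\cite{GZ95}. Given nonnegative integers $a_1,\dots,a_N$, it computes integers $0=s_0,s_1,\dots,s_N$ with $s_i-s_{i-1}\ge a_i$ and $s_N\le2\sum_ia_i$, deterministically, in $O(N)$ work and $O(\log\log N)$ depth. In particular it moves the $K$ occupied cells of an array into one of length $\Theta(1+K)$, which we call \emph{tight} compaction. The second, also used by BGSS, allocates processors for one parallel step with linear work and $O(\log^*n)$ depth \whp~\cite{GMV91}. (We pad steps to at least $n$ tasks.)

\subsection{Inserting One Batch}

For a simplex $\sigma$ with circumcenter $o$ and circumradius $\varrho$, let $\pi_\sigma(p)=|p-o|^2-\varrho^2$. Suppose we know $\DT(R)$ and its sets $E(t)$. For each nonempty set $\phi$ of corners of a triangle, choose a \emph{representative} $\rep(\phi)\in\DT(R)$ whose corners include $\phi$. Let
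\[A(t)=\{\rep(\phi):\varnothing\ne\phi\subseteq t\},\]
and let $U(t)$ be the set of input points that are corners of, or encroach on, a triangle of $A(t)$.

We say that $t$ \emph{covers} $\sigma$ if some convex combination of the functions $\pi_s$, $s\in A(t)$, is at most $\pi_\sigma$ on $B$. This is a linear program of constant size. The difference of the two functions is affine, so the inequality then holds throughout $t_b$. The following lemma is a form of Clarkson's bottom-vertex triangulation~\cite{C88} in which the representatives can be chosen freely.

\begin{lemma}\label{lem:cover}
If $t$ covers $\sigma$, then $U(t)$ contains $E(\sigma)$ and the input corners of $\sigma$. For $R\subseteq R'\subseteq V$,
\[\DT(R')=\bigcup_{t\in\DT(R)}\{\sigma\in\DT(U(t)\cap R'):t\text{ covers }\sigma\}.\]
\end{lemma}

\begin{proof}
Suppose $t$ covers $\sigma$, and $\pi_\sigma(p)\le0$ for some $p\in V$. Then $\pi_s(p)\le0$ for some $s\in A(t)$, so $p\in U(t)$. This proves the first claim. It follows that a simplex covered by $t$ lies in $\DT(R')$ if and only if it lies in $\DT(U(t)\cap R')$. It remains to show that each $\sigma\in\DT(R')$ is covered.

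Call a function \emph{empty} if it is $|p|^2$ plus an affine function and is nonnegative on $R\cup B$. Its zeros in $R\cup B$ lie on an empty sphere, so they are corners of a common triangle of $\DT(R)$. Subtract a nonnegative constant from $\pi_\sigma$ to get an empty function $\pi$ with a nonempty zero set $\phi$, and let $s=\rep(\phi)$.

If $\pi\ge\pi_s$ on $R\cup B$, stop. Otherwise take the largest $\gamma$ for which $\pi'=\pi+\gamma(\pi-\pi_s)$ is empty. It is finite because $\pi-\pi_s$ is negative somewhere on $R\cup B$, and positive because $\pi-\pi_s$ vanishes on $\phi$. The zero set of $\pi'$ strictly contains $\phi$, and $\pi=(\pi'+\gamma\pi_s)/(1+\gamma)$. Repeat with $\pi'$.

The zero sets are nested and have at most $d+1$ points, so the process stops, and all of them lie in one triangle $t$. Substituting back shows that $t$ covers $\sigma$.
\end{proof}

A \emph{batch} passes from $R$ to $R'$ as follows. For every $t\in\DT(R)$ and every simplex $\sigma$ with corners in $(U(t)\cap R')\cup B$, check whether $t$ covers $\sigma$, and test all of $U(t)\cup B$ against its circumsphere. Keep $\sigma$ if it is covered and no point of $R'\cup B$ is inside. By the lemma, this yields $\DT(R')$ together with its sets $E(\sigma)$. Duplicate triangles and list entries are removed by concurrent writes to a table.

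Apart from compaction and processor allocation, a batch has constant depth. If $U(t)$ and $U(t)\cap R'$ are stored in arrays of lengths $u_t$ and $u'_t$, its work is
\begin{equation}\label{eq:batch}
O\Bigl(\sum_{t\in\DT(R)}(1+u'_t)^{d+1}(1+u_t)\Bigr).
\end{equation}

\subsection{The Sequence of Batches}

Let $\varepsilon=1/(2d+2)$, $h_0=h$, $h_{j+1}=\lfloor(1-\varepsilon)h_j\rfloor$ and $r_j=2^{h_j}$. Batch $j$ passes from $R_j$ to $R_{j+1}$, where $R_0=\varnothing$ and $R_j=V_{1/r_j}$ for $j\ge1$. We reach $r_j=1$, and hence $V$, after $O(\log\log n)$ batches. The ratio $g_j=r_j/r_{j+1}$ is at most $2r_j^\varepsilon$, so $g_j^{d+1}=O(\sqrt{r_j})$.

We draw $R_{j+1}$ only after the representatives for $R_j$ are chosen. Each point outside $R_j$ joins it independently, with probability at most $1/r_{j+1}$.

Write $e_t=|E(t)|$. For constant $c$ and $1/n\le z\le1$ we have the Clarkson--Shor bound
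\begin{equation}\label{eq:moment}
\Ex\sum_{t\in\DT(V_z)}(1+ze_t)^c=O((nz)^m).
\end{equation}
Indeed $1-z\le(1-z/2)\exp(-z/2)$, so by~\eqref{eq:alive} each simplex contributes at most a constant times its probability of being in $\DT(V_{z/2})$.

We give two implementations. The first wastes no work, and the second wastes no depth.

\begin{lemma}\label{lem:tight}
For $d\ge3$, all the batches can be run in $O((\log\log n)^2)$ depth, not counting processor allocation. The work is $n^{O(1)}$ in the worst case and $O(n^m)$ in expectation. More precisely, given the past, batch $j$ has expected work $O(M_j)$, where $M_j\le n^{O(1)}$ depends only on $R_j$ and $\Ex\sum_jM_j=O(n^m)$.
\end{lemma}

\begin{proof}
Compact every array tightly, which takes $O(\log\log n)$ depth per batch. Let the \emph{class} of a triangle be the rounded logarithm of the length of its list, and choose $\rep(\phi)$ of least class. To do so, each triangle containing $\phi$ marks the table entry for $\phi$ and its own class, and reads the entries for all smaller classes. If none is marked, it writes its name to $\phi$. This takes constant depth and $O(1+e_t)$ work per triangle.

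Since $t$ competes for every $\phi\subseteq t$, we get $u_t=O(1+e_t)$. Only $O(1)$ points of $U(t)$ are in $R_j$. By the moments of the binomial distribution, the conditional expectation of $(1+u'_t)^{d+1}$ is therefore
\[O\bigl((1+e_t/r_{j+1})^{d+1}\bigr)=O\bigl(\sqrt{r_j}\,(1+e_t/r_j)^{d+1}\bigr).\]
By~\eqref{eq:batch} we can take
\[M_j=n+r_j^{3/2}\sum_{t\in\DT(R_j)}(1+e_t/r_j)^{d+2},\]
where the first term pays for sampling. By~\eqref{eq:moment}, or directly when $j=0$, we have $\Ex M_j=O(n+r_j^{3/2}(n/r_j)^m)=O(n^m/\sqrt{r_j})$. The $r_j$ are distinct powers of two, so the sum is $O(n^m)$.
\end{proof}

Let $\lambda=C\log n$, with $C$ a large enough constant for the desired failure probability.

\begin{lemma}\label{lem:loose}
For $d\ge3$ there is a constant $c_0$ such that, \whp, each batch $j$ can be run in $O(1)$ depth and $O(\lambda^{c_0}n^m/\sqrt{r_j})$ work, including processor allocation. The total length of its output arrays obeys the same bound, and each output list has length $O(\lambda^2r_{j+1})$.
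\end{lemma}

\begin{proof}
With high probability, for all $j$ and all $t\in\DT(R_j)$,
\[|R_j|\le\lambda n/r_j,\qquad e_t\le\lambda r_j,\qquad|E(t)\cap R_{j+1}|\le2\lambda g_j.\]
The middle bound follows from~\eqref{eq:alive} and a union bound over the $Q$ simplices. The other two are Chernoff bounds. In particular $\DT(R_j)$ has $O((\lambda n/r_j)^m)$ triangles. So for each array we know in advance a bound $K$ on its number of entries.

We compact such an array to length $2\lambda K$ by dart throwing. Each entry writes its name to $\lambda$ random cells. The other entries hit at most half the cells, so it wins some cell with probability at least $1-2^{-\lambda}$. It moves to the first cell it wins, which $\lambda^2$ processors find in constant time.

All arrays of the same kind now have the same known length, so processors are allocated by index arithmetic. Representatives are chosen by an arbitrary write. By~\eqref{eq:batch} the work is $(n/r_j)^mg_j^{d+1}r_j\lambda^{O(1)}$, and the output has length $(n/r_{j+1})^mr_{j+1}\lambda^{O(1)}$. Both are within the stated bound.
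\end{proof}

\begin{theorem}\label{thm:batch}
For every fixed $d\ge3$, the Delaunay triangulation of $n$ points in $\R^d$ can be computed on the CRCW PRAM in $O(\log\log n)$ depth and $O(n^{\lceil d/2\rceil})$ work, both \whp. The triangles are returned with their adjacencies, in an array whose length is proportional to their number.
\end{theorem}

\begin{proof}
Assume $n$ is large. Run $\lambda$ independent copies of Lemma~\ref{lem:loose} up to $R_\ell$, where $\ell$ is the first index with $r_\ell\le\lambda^{2c_0+2}$. This takes $O(\log\log n)$ depth, and the work is
\[O\Bigl(\lambda^{c_0+1}n^m\sum_{j<\ell}r_j^{-1/2}\Bigr)=O(n^m).\]
The lists now have polylogarithmic length, so ordinary prefix sums compact them in $O(\log\log n)$ depth. In each copy use~\cite{GZ95} to estimate, within a factor of two,
\[\Phi=\sum_{t\in\DT(R_\ell)}(1+e_t)^m.\]
By~\eqref{eq:moment}, $\Ex\Phi=O(n^m)$. Each copy has $\Phi\le2\Ex\Phi$ with probability at least $1/2$. We keep the copy with the smallest estimate, which has $\Phi=O(n^m)$ \whp.

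In this copy choose representatives of least class, so that $|U(t)|=O(1+e_t)$. Compute all the triangulations $\DT(U(t))$ in parallel by Lemma~\ref{lem:tight}, each with fresh randomness. These subproblems have polylogarithmic size. With processors allocated at every step, they take depth
\[O\bigl((\log\log\log n)^2\log^*n\bigr)=O(\log\log n).\]

To bound their work, note that there are $O(n^m)$ subproblems. Their sums $\sum_jM_j$ are independent and polylogarithmically bounded, and have total expectation $O(\Phi)$. By Hoeffding's inequality these sums total $O(n^m)$ \whp. Given the past, the bounds~\eqref{eq:batch} for batch $j$, evaluated with the true set sizes, are also independent across subproblems and polylogarithmically bounded. Their sum exceeds its conditional expectation by at most $n^{m/2}\log^{O(1)}n$ \whp. Summing over $j$, the work is $O(n^m)$ \whp.

Finally, keep the triangles of $\DT(U(t))$ that $t$ covers. By Lemma~\ref{lem:cover} they form $\DT(V)$. Remove duplicates, compact tightly, and link neighbors through a table of faces.
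\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection*{Logarithmic Bounds}

In the binary-forking model, reading the input takes span $\Omega(\log n)$, so Theorem~\ref{thm:pipe} is optimal for fixed $d$. Its factor $d$ is also needed by any schedule that respects the dependences among replacements. Let $H_i$ be the $i$th harmonic number.

\begin{lemma}
For every input with $n\ge d+2$, the longest chain has expected length at least $(d+1)(H_n-H_{d+1})$.
\end{lemma}

\begin{proof}
Since $t_b$ is sufficiently large, $\DT(R)$ contains the Delaunay triangulation of $R$ itself for each $R\subseteq V$. Start with a triangle of $\DT(V)$ whose corners are all input points, and undo the insertions one by one. Whatever happened at later steps, the current triangle was created at step $i\ge d+2$ with probability exactly $(d+1)/i$. If it was, the face $f$ of its replacement lies on an empty sphere, so $f$ is a Delaunay face of the first $i-1\ge d+1$ points. One of the two triangles of the replacement therefore has only input corners, and we continue with it. The replacements found form a chain.
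\end{proof}

Theorem~\ref{thm:batch} cannot extend to $d=2$ for algorithms that examine the input points only through coordinate comparisons, orientation tests and in-circle tests. On points $(a,a^2)$ with $a>0$, each such test is decided by $O(1)$ comparisons of the values $a$, and the triangulation determines their order. Alon and Azar~\cite{AA88} proved that randomized sorting in $D\le\log n$ rounds needs $\Omega(Dn^{1+1/D})$ expected comparisons. So $O(n\log n)$ work forces $D=\Omega(\log n)$. This also covers depth bounds that hold \whp, since the rare long runs can be finished by one round comparing all pairs.

\subsection*{Inserting Whole Points}

Many implementations treat the insertion of a point as one atomic step. Say that $v$ \emph{depends} on $u$ if inserting $v$ removes a triangle that was created by inserting $u$. BGSS left the depth of this relation open and worked with triangles instead. That change turns out to be necessary.

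\begin{theorem}\label{thm:points}
There are sets of $n$ points in the plane for which, with probability $1-o(1)$ over the order, the dependences among points contain a path of length $2^{\Omega(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
Suppose $v$ is joined to $u$ when $v$ is inserted. Then $v$ removes a triangle with corner $u$. That triangle was created either by $u$, or by an intermediate point that was joined to $u$ on its insertion. By induction there is a dependence path from $u$ to $v$. An edge of $\DT(V)$ is present as soon as both its endpoints are, so it suffices to find a long path in $\DT(V)$ with increasing keys.

We use the diamond graphs. Let $G_0$ be a single edge, and obtain $G_{i+1}$ by replacing each edge of $G_i$ with $M=10^\ell$ parallel paths of length two. Choose $\ell=\Theta(\sqrt{\log n})$ with $(2M)^\ell<n$, so that $G_\ell$ has at most $n$ vertices.

We place the vertices so that each edge $uv$ of $G_i$ has a closed disk $D$ with two properties. First, $u$ and $v$ lie on $\partial D$, and $D$ contains no other vertex. Second, the arc from $u$ to $v$ orthogonal to $\partial D$ has a point $z$ that is interior to $D$ and lies in no other edge's disk. This is trivial for $G_0$.

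To subdivide $uv$, apply a M\"obius map that takes $D$ to the unit disk and $u,v,z$ to $(0,1)$, $(0,-1)$, $(0,0)$. Put the new vertices at $p_j=(j\delta,0)$ for $1\le j\le M$. Give the edge $up_j$ the disk through $u$ tangent to the horizontal axis at $p_j$, do the same for $vp_j$, and map back. As $\delta\to0$, the new vertices tend to $z$ and the new disks tend to disks contained in $D$. So for small $\delta$ the first property holds for all edges of $G_{i+1}$. In particular $p_j$ lies only in its own two disks, which meet only at $p_j$. Points of their orthogonal arcs close to $p_j$ give the second property.

Add points outside all the disks to reach $n$, perturb slightly into general position, and let $t_b$ enclose the disks. Then $G_\ell$ is a subgraph of $\DT(V)$.

With probability at least $1-2\cdot3^{-\ell}$, the two keys of $G_0$ differ by at least $3^{-\ell}$. Suppose $i<\ell$ and $G_i$ has a path of $2^i$ edges, along each of which the key increases by at least $3^{-\ell-i}$. For each of these edges, look for one of its $M$ new vertices whose key lies in the middle third of the gap. That third has length at least $9^{-\ell}$, so the search fails with probability at most $\exp(-(10/9)^\ell)$. If all searches succeed, we get the corresponding path in $G_{i+1}$. There are fewer than $2^\ell$ searches in total, so with probability $1-o(1)$ we obtain an increasing path of $2^\ell$ edges in $G_\ell$.
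\end{proof}

\section{Conclusion}

Once its lists are pipelined, the randomized incremental Delaunay algorithm runs within a constant factor of its dependence depth, even with binary forking. With concurrent writes and $d\ge3$, batches reduce the depth to $O(\log\log n)$ while keeping the work optimal. Two questions remain. Is $O(\log\log n)$ the best depth achievable with optimal work for $d\ge3$? And is the dependence depth of whole-point insertion in the plane always $2^{O(\sqrt{\log n})}$?

\end{document}
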